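\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}

\title{\bf A short proof of the explicit expression\\ for the generating function of Gessel's walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

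\begin{abstract}
Kurkova and Raschel expressed the generating function of Gessel's walks by integrals involving two conformal gluing functions, and identified these functions as roots of explicit cubic equations. We prove both results without elliptic functions, boundary value problems or computer algebra. The main observation is that the generating function of the walks ending on an axis becomes a conformal gluing function once a rational term is added to it.
\end{abstract}

\noindent{\it AMS Subject Classification: primary 05A15; secondary 30F10, 30D05}

\section{Introduction}

A Gessel walk is a path in $\mathbb{Z}_+^2$ that starts at the origin and takes its steps among $(1,0)$, $(-1,0)$, $(1,1)$ and $(-1,-1)$. Write $q(i,j,k)$ for the number of such paths with $k$ steps and endpoint $(i,j)$, and set
\[
Q(x,y,z)=\sum_{i,j,k\geq 0}q(i,j,k)x^iy^jz^k .
\]
There are at most $4^k$ walks of length $k$, so the series converges for $|x|,|y|\leq 1$ and $|z|<1/4$. We usually omit the variable $z$. Sorting the walks by their last step gives
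\[
Q(x,y)=1+z(x+xy)Q(x,y)+z\frac{Q(x,y)-Q(0,y)}{x}+z\frac{Q(x,y)-Q(x,0)-Q(0,y)+Q(0,0)}{xy},
\]
which is the well-known functional equation \cite{BMM}
\begin{equation}\label{fe}
L(x,y)Q(x,y)=R(x)+S(y)-xy,
\end{equation}
where
\[
L(x,y)=z(1+y)(1+x^2y)-xy,\quad R(x)=z[Q(x,0)-Q(0,0)],\quad S(y)=z(1+y)Q(0,y).
\]

Kurkova and Raschel \cite[Theorems 6 and 7]{KR} solved \eqref{fe}. They wrote $R$ and $S$ as integrals involving conformal gluing functions (CGFs), and found cubic equations for these CGFs. Their proof follows the method of Fayolle, Iasnogorodski and Malyshev \cite{FIM}. It uniformizes the curve $L=0$ by Weierstrass functions, computes a ratio of periods, continues $R$ and $S$ on a torus, and solves two boundary value problems. It then takes an elliptic formula for the CGFs from \cite{FIM} and applies transformations of orders three and four to it. Raschel \cite{Ra} extended the integral formulas to all non-singular models with small steps, using the same tools. The purpose of this article is to give a short and self-contained proof of both theorems of \cite{KR}.

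Gessel's model has several other solutions. Kauers, Koutschan and Zeilberger \cite{KKZ} proved Gessel's conjectured formula for $q(0,0,2k)$, and Bostan and Kauers \cite{BK} proved that $Q$ is algebraic, in both cases by computer. Bostan, Kurkova and Raschel \cite{BKR} recovered these results with Weierstrass zeta functions. The most elementary solutions are those of Bousquet-M\'elou \cite{BM} and of Bernardi, Bousquet-M\'elou and Raschel \cite[Section 3]{BBMR}. They use formal power series to obtain a cubic equation for $R$ or $S$ that contains three unknown series in $z$, and determine those series by polynomial elimination. These formal arguments do not deal with the CGFs or the integral formulas.

The work closest to ours is \cite{BBMR}, from which we borrow the \emph{decoupling identity}
\begin{equation}\label{dec}
xy+\frac1x=\frac{y}{z(1+y)}\qquad\text{if } L(x,y)=0 \text{ and } x\neq0 .
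\end{equation}
The analytic part of \cite{BBMR} starts from the CGF and the continuation theorem of \cite{FIM,Ra}, and uses identities like \eqref{dec} to express generating functions rationally in terms of the CGF. We argue in the opposite direction, and construct the CGF from the generating function. We glue a domain of the $x$-plane to a domain of the $y$-plane, and obtain a compact surface covered by the two unit discs. By \eqref{fe} and \eqref{dec}, the functions
\[
\frac1x+R(x)\qquad\text{and}\qquad \frac{y}{z(1+y)}-S(y)
\]
agree where the discs overlap. Together they have a single simple pole, so they identify the surface with the Riemann sphere. This yields all the CGFs. The integral formulas then reduce to Cauchy's formula, and the cubic equations to a partial fraction expansion.

Some other ingredients also have earlier sources. Conformal gluing is classical \cite{GAK}, and so is continuation by means of the functional equation \cite{FIM}. Comparing a rational invariant with a decoupled generating function, as we do in Section~\ref{sec:cubic}, is the principle of Tutte's invariant method in \cite{BBMR}. Fixing three constants through three zeros of a discriminant is done in \cite[Section 3.4]{BM}; here it takes a few lines by hand.

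Beyond elementary complex analysis, the proof of the two theorems uses one textbook fact \cite[\S4]{Fo}: \emph{on a compact connected Riemann surface, a meromorphic function with exactly one pole, which is simple, is an isomorphism onto $\Sph=\C\cup\{\infty\}$.}

\section{Reduction to a compact Riemann surface}\label{sec:surface}

\noindent{\bf Assumption.} Throughout, $z$ is a fixed number in $]0,1/4[$. The open unit disc is denoted by $\sD$.

\medskip

As in \cite{KR}, write $L(x,y)=a(x)y^2+b(x)y+c(x)=\wt a(y)x^2+\wt b(y)x+\wt c(y)$, with
\begin{align*}
a(x)&=zx^2, & b(x)&=zx^2-x+z, & c(x)&=z, & d&=b^2-4ac,\\
\wt a(y)&=zy(1+y), & \wt b(y)&=-y, & \wt c(y)&=z(1+y), & \wt d&=\wt b^{\,2}-4\wt a\,\wt c .
\end{align*}
The branch points $x_1<x_2$ and $y_2$ are the numbers in $]0,1[$ defined by
\[
x_1+\frac1{x_1}=\frac1z+2,\qquad x_2+\frac1{x_2}=\frac1z-2,\qquad y_2+\frac1{y_2}=\frac1{4z^2}-2 .
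\]
Note that $y_2<x_2$. The other branch points are $x_3=1/x_2$, $x_4=1/x_1$, $y_1=0$, $y_3=1/y_2$ and $y_4=\infty$. We put
\[
\Gamma=[x_1,x_2]\cup[x_3,x_4],\qquad \wt\Gamma=[y_1,y_2]\cup[y_3,y_4],\qquad \sL=\{(x,y)\in\C^2:L(x,y)=0\}.
\]

\begin{lem}\label{roots}
For $x\notin\Gamma$, the polynomial $L(x,\cdot)$ has a unique root $Y_0(x)$ of smallest modulus. For $y\notin\wt\Gamma$, the polynomial $L(\cdot,y)$ has a unique root $X_0(y)$ of smallest modulus. Both functions are holomorphic, $Y_0(0)=-1$ and $X_0(-1)=0$. Moreover:
\begin{enumerate}
\item For $(x,y)\in\sL$,
\begin{align*}
|xy|<1&\iff x\notin\Gamma\text{ and }y=Y_0(x), & |xy|=1&\iff x\in\Gamma,\\
|x^2y|<1&\iff y\notin\wt\Gamma\text{ and }x=X_0(y), & |x^2y|=1&\iff y\in\wt\Gamma .
\end{align*}
\item On the cuts the two roots are complex conjugate. The limits from above $(+)$ and from below $(-)$ on $]x_1,x_2[$ and on $]y_1,y_2[$ are, respectively,
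\begin{equation}\label{jump}
Y_0^\pm=\frac{-b\mp\imath[-d]^{1/2}}{2a},\qquad X_0^\pm=\frac{-\wt b\mp\imath[-\wt d\,]^{1/2}}{2\wt a}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha\gamma\neq0$, the ratio $r$ of the roots of $\alpha T^2+\beta T+\gamma$ satisfies $r+2+1/r=\beta^2/(\alpha\gamma)$. So the roots have equal moduli if and only if $\beta^2/(\alpha\gamma)\in[0,4]$. Here
\[
\frac{b^2}{ac}=\Big(x+\frac1x-\frac1z\Big)^2,\qquad \frac{\wt b^{\,2}}{\wt a\,\wt c}=\frac1{z^2(y+2+1/y)} .
\]
The moduli are therefore equal exactly on the cuts, and there the discriminants are non-positive. The products of the roots are $1/x^2$ and $1/y$, which gives (i). The degenerate cases are $L(0,y)=z(1+y)$ and $L(x,-1)=x$, where the second root has gone to infinity, and $L(x,0)=z$. They contribute only the point $(0,-1)$, which satisfies (i). Being simple roots, $Y_0$ and $X_0$ are holomorphic.

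It remains to check the signs in \eqref{jump}. If $0<|u|<1$, then $\im u$ and $\im(u+1/u)$ have opposite signs. With $v=y^{1/2}$ the principal square root, the equation $L=0$ can be written in either of the forms
\[
\Big(x+\frac1x\Big)+\Big(xy+\frac1{xy}\Big)=\frac1z,\qquad \Big(v+\frac1v\Big)\Big(xv+\frac1{xv}\Big)=\frac1z .
\]
By (i), the first shows that $\im[xY_0(x)]<0$ for $x$ in the upper half of $\sD$. The second shows that $\im[vX_0(y)]<0$ for $y$ in the upper half of $\sD$. This gives the upper limits, and the lower ones are their conjugates.
\end{proof}

Let $X([y_1,y_2])$ be the curve formed by the roots of $L(\cdot,y)$ for $y\in[y_1,y_2]$, where both roots are $\infty$ if $y=0$. Define $Y([x_1,x_2])$ in the same way. Following \cite{KR}, let $\sG X([y_1,y_2])$ and $\sG Y([x_1,x_2])$ be the connected components of the complements of these curves that contain $x_1$ and $y_1$ respectively.

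It is easier to work with sets defined by inequalities. Put
\[
m(x)=\min\{|x^2y|:L(x,y)=0\},\qquad \wt m(y)=\min\{|xy|:L(x,y)=0\},\qquad \wt m(0)=0 .
\]
These functions are continuous on $\C$ and invariant under conjugation. We define the open sets
\[
\sG=\{x\in\C:m(x)<1\},\qquad \wt\sG=\{y\in\C:\wt m(y)<1\}.
\]
Proposition~\ref{cgf} will show that they are the two components above.

\begin{lem}\label{domains}
The sets $\sG$ and $\wt\sG$ have the following properties.
\begin{enumerate}
\item Both contain $\overline\sD$. They are disjoint from $[x_3,x_4]$ and $[y_3,y_4]$ respectively.
\item $Y_0$ is a bijection from $\sG\setminus[x_1,x_2]$ onto $\wt\sG\setminus[y_1,y_2]$, with inverse $X_0$. Its graph $\sA$ is closed in $\sG\times\wt\sG$.
\item $X([y_1,y_2])=\{m=1\}\cup\{\infty\}$ and $Y([x_1,x_2])=\{\wt m=1\}$. Moreover, $Y_0$ maps $\{m=1\}$ into $[y_1,y_2]$, and $X_0$ maps $\{\wt m=1\}$ into $[x_1,x_2]$.
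\end{enumerate}
\end{lem}

\begin{proof}
Everything comes from Lemma~\ref{roots}(i). We have $m(x)\leq|x|$ and $\wt m(y)\leq|y|^{1/2}$, with equality exactly on the cuts and at the origin. This proves (i).

The two restrictions in (ii) describe the same set of pairs, namely
\[
\sA=\{(x,y)\in\sL:\ |xy|<1,\ |x^2y|<1\}.
\]
On $\sA$ we have $|x^2y|=m(x)$ and $|xy|=\wt m(y)$. These equalities persist at any limit point in $\sG\times\wt\sG$, so such a point lies in $\sA$. This proves (ii).

If $m(x)=1$, then $x\notin\Gamma$, and $y=Y_0(x)$ satisfies $|xy|<1=|x^2y|$. Hence $y\in\wt\Gamma$ and $|y|=|xy|^2<1$, so $y\in[y_1,y_2]$. Conversely, let $(x,y)\in\sL$ with $y\in[y_1,y_2]$. Then $|x^2y|=1$ and $|xy|=|y|^{1/2}<1$, so $y=Y_0(x)$ and $m(x)=1$. For the second curve, exchange the two monomials and use that $|x|=|x^2y|$ when $|xy|=1$.
\end{proof}

Let $\Sigma$ be the space obtained from the disjoint union of $\sG$ and $\wt\sG$ by identifying $x$ with $y$ whenever $(x,y)\in\sA$. Denote by $p:\sG\to\Sigma$ and $\wt p:\wt\sG\to\Sigma$ the two inclusions. By Lemma~\ref{domains}(ii),
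\begin{equation}\label{compl}
p(\sG)=\Sigma\setminus\wt p([y_1,y_2]),\qquad \wt p(\wt\sG)=\Sigma\setminus p([x_1,x_2]).
\end{equation}

\begin{prop}\label{compact}
$\Sigma$ is a compact connected Riemann surface, and $\Sigma=p(\sD)\cup\wt p(\sD)$.
\end{prop}

\begin{proof}
The change of chart $Y_0$ is biholomorphic, and $\Sigma$ is Hausdorff because $\sA$ is closed in $\sG\times\wt\sG$. If $x\in\sG$ and $|x|\geq1$, then $p(x)=\wt p(Y_0(x))$ with $|Y_0(x)|<1$. If $y\in\wt\sG$ and $|y|\geq1$, then $\wt p(y)=p(X_0(y))$ with $|X_0(y)|<1$. So the two open discs cover $\Sigma$. Consequently $\Sigma$ is the union of the compact connected sets $p(\overline\sD)$ and $\wt p(\overline\sD)$, which share the point $p(0)=\wt p(-1)$.
\end{proof}

To state the results on the whole cut planes, we need the following continuation theorem, which is Theorem~3 of \cite{KR}. Its proof, given in Section~\ref{sec:cont}, uses only \eqref{fe} and the two lemmas above.

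\begin{thm}\label{cont}
$R$ and $S$ extend holomorphically from $\sD$ to $\C\setminus[x_3,x_4]$ and $\C\setminus[y_3,y_4]$ respectively, and
\begin{align}
R(x)+S(Y_0(x))&=xY_0(x)\qquad (x\notin\Gamma),\label{c1}\\
R(X_0(y))+S(y)&=X_0(y)y\qquad (y\notin\wt\Gamma).\label{c2}
\end{align}
\end{thm}

\section{Results}

\begin{defn}
Let $\mathscr C$ be a domain that is symmetric about the real axis. A CGF for $\mathscr C$ is a one-to-one meromorphic function $w$ from $\mathscr C$ onto $\Sph$ minus an arc, which extends continuously to the boundary of $\mathscr C$ and satisfies $w(t)=w(\overline t)$ there. Boundaries and continuity are taken in $\Sph$.
\end{defn}

The next two statements are Theorems 6 and 7 of \cite{KR}.

\begin{thm}\label{integral}
Let $w$ and $\wt w$ be any CGFs for $\sG X([y_1,y_2])$ and $\sG Y([x_1,x_2])$. They extend meromorphically to $\C\setminus[x_3,x_4]$ and $\C\setminus[y_3,y_4]$ respectively. For $x$ and $y$ in these cut planes,
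\begin{multline}\label{Ix}
z[Q(x,0)-Q(0,0)]=xY_0(x)\\
+\frac1\pi\int_{x_1}^{x_2}\frac{t[-d(t)]^{1/2}}{2a(t)}\left[\frac{w'(t)}{w(t)-w(x)}-\frac{w'(t)}{w(t)-w(0)}\right]\dd t,
\end{multline}
\begin{multline}\label{Iy}
z[(y+1)Q(0,y)-Q(0,0)]=X_0(y)y\\
+\frac1\pi\int_{y_1}^{y_2}\frac{t[-\wt d(t)]^{1/2}}{2\wt a(t)}\left[\frac{\wt w'(t)}{\wt w(t)-\wt w(y)}-\frac{\wt w'(t)}{\wt w(t)-\wt w(0)}\right]\dd t .
\end{multline}
Furthermore,
\begin{equation}\label{I0}
zQ(0,0)=-\frac1\pi\int_{y_1}^{y_2}\frac{t[-\wt d(t)]^{1/2}}{2\wt a(t)}\left[\frac{\wt w'(t)}{\wt w(t)-\wt w(-1)}-\frac{\wt w'(t)}{\wt w(t)-\wt w(0)}\right]\dd t .
\end{equation}
Inserting these three formulas in \eqref{fe} gives $Q(x,y)$.
\end{thm}

To describe explicit CGFs, set
\[
G_2=\frac4{27}(1+224z^2+256z^4),\qquad G_3=\frac8{729}(1+16z^2)(1-24z+16z^2)(1+24z+16z^2),
\]
and let $K$ be the positive root of
\[
P(\kappa)=\kappa^4-G_2\kappa^2/2-G_3\kappa-G_2^2/48 .
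\]
There is exactly one such root: on $]0,\infty[$, the function $P(\kappa)/\kappa$ has derivative $3[\kappa-G_2/(12\kappa)]^2$ and increases strictly from $-\infty$ to $+\infty$. Set also
\begin{align*}
F(t)&=\frac{1-24z+16z^2}{3}-\frac{4(1-4z)^2}{z}\,\frac{t^2}{(t-x_2)(t-1)^2(t-x_3)},\\
\wt F(t)&=\frac{1-24z+16z^2}{3}+\frac{4(1-4z)^2}{z}\,\frac{t(t+1)^2}{[(t-x_2)(t-x_3)]^2}.
\end{align*}

\begin{thm}\label{cubic}
The equation
\begin{equation}\label{eqw}
w^3-(F+2K)w^2+\Big(2KF+\frac{K^2}3+\frac{G_2}2\Big)w-\Big(K^2F+\frac{19G_2K}{18}+G_3-\frac{46K^3}{27}\Big)=0
\end{equation}
has exactly one meromorphic solution $w$ on $\C\setminus[x_3,x_4]$ with a pole at $x_2$, and $w$ is a CGF for $\sG X([y_1,y_2])$. With $\wt F$ in place of $F$, it has exactly one meromorphic solution $\wt w$ on $\C\setminus[y_3,y_4]$ with a pole at $x_3$, and $\wt w$ is a CGF for $\sG Y([x_1,x_2])$.
\end{thm}

\begin{rem}{\rm
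In Theorem~\ref{integral}, a fraction such as $w'(t)/[w(t)-w(x)]$ is zero if $w(x)=\infty$. For $x\in[x_1,x_2]$ or $y\in[y_1,y_2]$, the right-hand sides stand for their limits from outside the segment, which exist because the left-hand sides are holomorphic. In Theorem~6 of the arXiv version of \cite{KR}, the factor $z$ on the left of \eqref{I0} is missing. This is a misprint: the factor is present in Remark~8 there, where the formula is derived.}
\end{rem}

The proof also evaluates the integrals, in the form found in \cite{BBMR} for other models, and it recovers the algebraicity theorem of \cite{BK}.

\begin{cor}\label{free}
With $w$ and $\wt w$ as in Theorem~\ref{cubic},
\[
R(x)=\frac{w'(0)}{w(x)-w(0)}+\frac{w''(0)}{2w'(0)}-\frac1x,\qquad
S(y)=\frac{y}{z(1+y)}-\frac{w'(0)}{\wt w(y)-w(0)}-\frac{w''(0)}{2w'(0)} .
\]
The series $Q(x,y,z)$ is algebraic over $\mathbb Q(x,y,z)$.
\end{cor}

Section~\ref{sec:cgf} determines all the CGFs. Theorem~\ref{integral} is proved in Section~\ref{sec:int}, Theorem~\ref{cubic} and its corollary in Section~\ref{sec:cubic}, and Theorem~\ref{cont} in Section~\ref{sec:cont}.

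\section{Construction of the conformal gluing functions}\label{sec:cgf}

\subsection{Uniformization by the generating function}

\begin{prop}\label{unif}
There is an isomorphism $W:\Sigma\to\Sph$ such that the functions $w_0=W\circ p$ and $\wt w_0=W\circ\wt p$ are given on $\sD$ by
\begin{equation}\label{w0}
w_0(x)=\frac1x+R(x),\qquad \wt w_0(y)=\frac{y}{z(1+y)}-S(y).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $p(x)=\wt p(y)$ with $x,y\in\sD$. Then $L(x,y)=0$, and $x\neq0$ since $y\neq-1$. By \eqref{fe} we have $R(x)+S(y)=xy$, so by \eqref{dec} the two expressions in \eqref{w0} are equal. By Proposition~\ref{compact}, they define a meromorphic function $W$ on the whole compact connected surface $\Sigma$. Its only pole is $p(0)$, and this pole is simple. Hence $W$ is an isomorphism.
\end{proof}

Note that $w_0(0)=\wt w_0(-1)=\infty$. By \eqref{w0}, the sets $w_0([x_1,x_2])$ and $\wt w_0([y_1,y_2])$ are bounded real segments. By \eqref{compl}, we have conformal bijections
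\begin{equation}\label{slit}
w_0:\sG\to\Sph\setminus\wt w_0([y_1,y_2]),\qquad \wt w_0:\wt\sG\to\Sph\setminus w_0([x_1,x_2]).
\end{equation}

\subsection{Description and continuation of all CGFs}

\begin{prop}\label{cgf}
We have $\sG=\sG X([y_1,y_2])$ and $\wt\sG=\sG Y([x_1,x_2])$. The CGFs for these domains are exactly the functions $M\circ w_0$ and $M\circ\wt w_0$ respectively, where $M$ is a M\"obius transformation.
\end{prop}

\begin{proof}
We treat $\sG$; for $\wt\sG$, exchange the two variables. By \eqref{slit}, the set $\sG$ is connected. It contains $x_1$, and it is open and closed in $\C\setminus\{m=1\}$. So it equals $\sG X([y_1,y_2])$, by Lemma~\ref{domains}(iii).

Near the boundary of $\sG$ we have $w_0=\wt w_0\circ Y_0$. The function $Y_0$ tends to $0$ at infinity. By Lemma~\ref{domains}(iii), it is therefore continuous up to the boundary, where its values are real and lie in $\sD$. For $t$ on the boundary we get $Y_0(\overline t)=\overline{Y_0(t)}=Y_0(t)$. Thus $w_0$ is a CGF, and so is every $M\circ w_0$.

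Conversely, let $w$ be a CGF for $\sG$. The function $w\circ p^{-1}$ is defined on the dense subset $\Sigma\setminus\wt p([y_1,y_2])$ of $\Sigma$. Let $y\in[y_1,y_2]$, and let $t_n\in\sG$ be such that $p(t_n)\to\wt p(y)$. Then $Y_0(t_n)\to y$, so every limit point of $(t_n)$ in $\Sph$ is a root of $L(\cdot,y)$. By Lemma~\ref{domains}(iii), such a point is not in $\sG$, so it is on the boundary. The two roots are conjugate, so $w$ has the same value at both, and $w(t_n)$ converges to that value. Hence $w\circ p^{-1}$ extends to a continuous map $\Sigma\to\Sph$.

In the chart $\wt p$, this map is meromorphic off a real segment. By Morera's theorem, applied locally to the map or to its reciprocal, it is meromorphic on $\Sigma$. It is therefore of the form $M\circ W$ with $M$ rational. Since $M$ is one-to-one off a segment, it has degree one.
\end{proof}

The function $Y_0$ maps all of $\C\setminus\Gamma$ into $\wt\sG$. For $|x|<1$ this follows from Lemma~\ref{domains}(ii), and for $|x|\geq1$ from $|Y_0(x)|<1$. In the same way, $X_0$ maps $\C\setminus\wt\Gamma$ into $\sG$. The formulas
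\begin{equation}\label{ext}
w_0(x)=\wt w_0(Y_0(x))\quad(x\notin\Gamma),\qquad \wt w_0(y)=w_0(X_0(y))\quad(y\notin\wt\Gamma)
\end{equation}
already hold on $\sG\setminus[x_1,x_2]$ and $\wt\sG\setminus[y_1,y_2]$. They thus extend $w_0$ and $\wt w_0$, and with them all CGFs, meromorphically to $\C\setminus[x_3,x_4]$ and $\C\setminus[y_3,y_4]$.

\section{Proof of Theorem~\ref{integral}}\label{sec:int}

The continuation of $w$ and $\wt w$ has just been proved. We obtain the formulas in three steps.

\medskip

\noindent{\it Step 1.} Each bracket in \eqref{Ix}--\eqref{I0} is the logarithmic derivative in $t$ of a quotient such as $[w(t)-w(x)]/[w(t)-w(0)]$. A M\"obius transformation of $w$ multiplies this quotient by a factor independent of $t$, so it leaves the bracket unchanged. By Proposition~\ref{cgf}, we may therefore take $w=w_0$ and $\wt w=\wt w_0$. The fractions containing $w(0)$ or $\wt w(-1)$ then vanish.

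\medskip

\noindent{\it Step 2.} Let $h=-S\circ\wt w_0^{-1}$, where $\wt w_0^{-1}$ is the inverse of the bijection in \eqref{slit}. By Theorem~\ref{cont}, the function $h$ is holomorphic on $\Sph\setminus w_0([x_1,x_2])$, and $h(\infty)=-S(-1)=0$. For every $x\notin\Gamma$, equations \eqref{ext} and \eqref{c1} show that $w_0(x)$ lies in the domain of $h$ and that
\[
h(w_0(x))=R(x)-xY_0(x).
\]
Fix such an $x$. Let $\gamma\subset\sD$ be a positively oriented simple loop around $[x_1,x_2]$, so close to the segment that $w_0$ omits the values $\infty$ and $w_0(x)$ on and inside $\gamma$. Cauchy's formula for $h$ in the exterior of $w_0(\gamma)$ gives
\[
R(x)-xY_0(x)=-\frac1{2\pi\imath}\int_\gamma[R(t)-tY_0(t)]\frac{w_0'(t)}{w_0(t)-w_0(x)}\,\dd t .
\]
The term containing $R(t)$ is holomorphic inside $\gamma$ and contributes nothing. Since $tY_0(t)$ is bounded, we may shrink $\gamma$ onto the segment. By \eqref{jump} we have $Y_0^--Y_0^+=\imath[-d]^{1/2}/a$, and we obtain
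\[
R(x)-xY_0(x)=\frac1\pi\int_{x_1}^{x_2}\frac{t[-d(t)]^{1/2}}{2a(t)}\,\frac{w_0'(t)}{w_0(t)-w_0(x)}\,\dd t .
\]
This is \eqref{Ix}.

\medskip

\noindent{\it Step 3.} The function $-R\circ w_0^{-1}$ is holomorphic on $\Sph\setminus\wt w_0([y_1,y_2])$, and it vanishes at $\infty$ because $R(0)=0$. Also $|tX_0(t)|\leq|t|^{1/2}$. The argument of Step~2, with \eqref{c2} in place of \eqref{c1}, gives for $y\notin\wt\Gamma$
\begin{equation}\label{Sy}
S(y)-X_0(y)y=\frac1\pi\int_{y_1}^{y_2}\frac{t[-\wt d(t)]^{1/2}}{2\wt a(t)}\,\frac{\wt w_0'(t)}{\wt w_0(t)-\wt w_0(y)}\,\dd t .
\end{equation}
Let $y$ increase to $0$ along the real axis. The left-hand side tends to $S(0)=zQ(0,0)$. Since $\wt w_0$ is real and strictly monotone on $]-1,1[$, the integrand is positive and increases with $y$. By monotone convergence, the limit of \eqref{Sy} is \eqref{I0}. Subtracting \eqref{I0} from \eqref{Sy} gives \eqref{Iy}.\hfill$\square$

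\section{Proof of Theorem~\ref{cubic}}\label{sec:cubic}

The pair $(F,\wt F)$ defines a function on the sphere $\Sigma$. We determine it from its poles and its critical values.

\medskip

\noindent{\it Step 1.} Let $(x,y)\in\sL$ with $x\neq0$. From $(t-x_2)(t-x_3)=(1+t)^2-t/z$, the equation $L=0$ and \eqref{dec}, we get
\[
\frac{(x-x_2)(x-x_3)}{x}=-\frac{(1-xy)^2}{xy},\qquad
\frac{(1-x)(1-xy)}{x}=-\frac{(y-x_2)(y-x_3)}{1+y}.
\]
Hence
\[
\frac{(x-x_2)(x-1)^2(x-x_3)}{x^2}=-\frac{[(y-x_2)(y-x_3)]^2}{y(1+y)^2},
\]
that is, $F(x)=\wt F(y)$. So $F$ on $\sG$ and $\wt F$ on $\wt\sG$ define a meromorphic function on $\Sigma$. We have $x_3\notin\sG$, and $\wt F$ is finite on $[y_1,y_2]$ because $y_2<x_2$. By \eqref{compl}, this function has just two poles: a simple one at $p(x_2)$ and a double one at $p(1)$.

Let $M(\zeta)=\alpha/[\zeta-w_0(x_2)]+\beta$, and consider the CGFs $w=M\circ w_0$ and $\wt w=M\circ\wt w_0$. Both $F$ and $w$ have a simple pole at $x_2$. We choose the real constants $\alpha\neq0$ and $\beta$ so that $F-w$ vanishes at $x_2$. A meromorphic function on $\Sigma$ is rational in the coordinate $M\circ W$. Knowing its poles, we conclude that
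\begin{equation}\label{pf}
F=f(w),\qquad \wt F=f(\wt w),\qquad\text{where}\quad f(\zeta)=\zeta+\frac{A}{\zeta-\kappa}+\frac{B}{(\zeta-\kappa)^2},
\end{equation}
with $\kappa=w(1)$ and $B\neq0$. The constants $\kappa,A,B$ are real, since $F$ and $w$ are real on $]x_2,1[$. Also $B>0$, since $F(t)\to+\infty$ as $t\to1$ along the real axis.

\medskip

\noindent{\it Step 2.} We compute $\kappa$, $A$ and $B$. In terms of $s=t+1/t$,
\[
F(t)=\frac{1-24z+16z^2}{3}+\frac{4(1-4z)^2}{z(s-2)(1/z-2-s)} .
\]
So $F'$ vanishes at $t=0$, at the point of $]0,1[$ where $s=1/(2z)$, and at $t=-1$. The values of $F$ at these points are
\[
e_1=\frac{1-24z+16z^2}{3},\qquad e_2=\frac{1+24z+16z^2}{3},\qquad e_3=-\frac{2(1+16z^2)}{3}.
\]
They are distinct, since $e_2-e_1=16z$ and $e_1-e_3=(1-4z)^2$, and they satisfy
\[
4(e-e_1)(e-e_2)(e-e_3)=4e^3-9G_2e+27G_3 .
\]
The three points lie in $\overline\sD\subset\sG$, where $w$ is one-to-one. Hence $e_1,e_2,e_3$ are critical values of $f$. For these values of $e$, the polynomial
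\[
\xi^2[f(\kappa+\xi)-e]=\xi^3+(\kappa-e)\xi^2+A\xi+B
\]
has a multiple root $\xi$. Its discriminant is a cubic polynomial in $e$ with leading coefficient $4B$. Therefore, for all $e$,
\[
(\kappa-e)^2A^2-4A^3-4(\kappa-e)^3B-27B^2+18(\kappa-e)AB=B(4e^3-9G_2e+27G_3).
\]
The coefficients of $e^2$ give $A^2=12\kappa B$. Using this relation and dividing by $B$, the coefficients of $e$ and the constant terms give $12\kappa^2+18A=9G_2$ and $8\kappa^3-30\kappa A-27B=27G_3$. Thus
\begin{equation}\label{AB}
A=\frac{G_2}2-\frac{2\kappa^2}3,\qquad B=\frac{28\kappa^3}{27}-\frac{5G_2\kappa}9-G_3 .
\end{equation}
With these values, $12\kappa B-A^2=12P(\kappa)$, so $P(\kappa)=0$. Since $\kappa=A^2/(12B)\geq0$ and $P(0)\neq0$, we have $\kappa=K$.

\medskip

\noindent{\it Step 3.} Clearing denominators in \eqref{pf} gives
\[
w^3-(F+2K)w^2+(2KF+K^2+A)w-(K^2F+AK-B)=0,
\]
which is \eqref{eqw} by \eqref{AB}. The same equation relates $\wt w$ and $\wt F$, and both equations hold on the cut planes by analytic continuation.

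By construction $w$ has a pole at $x_2$. The point $(x_2,x_3)$ lies on $\sL$ and $x_2^2x_3<1$, so Lemma~\ref{roots}(i) gives $x_3\notin\wt\Gamma$ and $X_0(x_3)=x_2$. By \eqref{ext}, $\wt w$ has a pole at $x_3$.

Finally, as $F\to\infty$, the left-hand side of \eqref{eqw} divided by $-F$ tends to $(w-K)^2$. Near a pole of $F$, two of the three roots therefore stay close to $K$. So two solutions with a pole at $x_2$ coincide near $x_2$, and hence everywhere. The same applies to $\wt F$ at $x_3$.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{free}]
We have $w_0=M^{-1}\circ w$ and $\wt w_0=M^{-1}\circ\wt w$. The expansion $w_0(x)=1/x+O(x)$ at $0$ forces
\[
M^{-1}(\zeta)=\frac{w'(0)}{\zeta-w(0)}+\frac{w''(0)}{2w'(0)},
\]
and the two formulas follow from \eqref{w0}.

For our fixed number $z$, let $\mathbb K$ be the algebraic closure of $\mathbb Q(z)$ in $\C$. By Theorem~\ref{cubic}, $w$ and $\wt w$ are algebraic over $\mathbb K(t)$. By Puiseux's theorem, the Taylor coefficients of $w$ at $0$ then lie in $\mathbb K$. So the two formulas and \eqref{fe} show that $Q(\cdot,\cdot,z)$ is algebraic over $\mathbb K(x,y)$. Thus for each $z\in\,]0,1/4[$ there is a non-zero polynomial $H$ with rational coefficients such that $H(Q(x,y,z),x,y,z)=0$ for all $x,y\in\sD$. There are only countably many such polynomials. One of them therefore works for uncountably many $z$, and by analyticity for all $|z|<1/4$.
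\end{proof}

\section{Holomorphic continuation of $R$ and $S$}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{cont}]
Consider the open sets
\[
V=\{x\in\C\setminus\Gamma:|Y_0(x)|<1\},\qquad \wt V=\{y\in\C\setminus\wt\Gamma:|X_0(y)|<1\}.
\]
By Lemma~\ref{roots}(i), $\sD\cup V=\C\setminus[x_3,x_4]$ and $\sD\cup\wt V=\C\setminus[y_3,y_4]$. The function $xY_0(x)-S(Y_0(x))$ is holomorphic on $V$, and by \eqref{fe} it equals $R(x)$ on $\sD\cap V$. It therefore continues $R$ to $\sD\cup V$, and \eqref{c1} holds on $V$. In the same way, $X_0(y)y-R(X_0(y))$ continues $S$ to $\sD\cup\wt V$, and \eqref{c2} holds on $\wt V$.

Now let $x\notin\Gamma\cup V$, so that $x\in\sD$. By Lemma~\ref{domains}, the point $y=Y_0(x)$ satisfies $y\notin\wt\Gamma$ and $X_0(y)=x$. Hence $y\in\wt V$, and \eqref{c2} at $y$ is \eqref{c1} at $x$. Exchanging the variables proves \eqref{c2} for $y\notin\wt\Gamma\cup\wt V$.
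\end{proof}

\end{document}
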